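# Renormalization Group Fixed Points and Gibbs States: the Inverse Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the probabilistic theory of critical phenomena the possible limits of block spins are the self similar random fields. Only a few of these fields are known to arise from Gibbs states. We show that all of them do, in the whole range of anomalous normalizations, under a mild continuity condition and with no assumption on moments. In every dimension such a field is the scaling limit of a translation invariant system of Ising spins which has a unique Gibbs state and whose conditional probabilities are continuous and arbitrarily close to 1/2. In dimension at least three, all these fields are also scaling limits of one observable in the ergodic Gibbs states of one finite range model.

## I. Introduction

The renormalization group (RG) turns the study of a critical point into a limit problem for sums of strongly dependent random variables. This point of view goes back to Gallavotti and Jona-Lasinio [2], Sinai [3] and Dobrushin [4], and is reviewed in [1]. When normalized block spins converge, the limit is a fixed point of the block spin transformation. The converse question is which fixed points have a Gibbs state in their domain of attraction.

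Two forms of this question appear in [1]. Its introduction observes that the self similar fields familiar to probabilists did not come from statistical mechanics, and that a general theory of limit theorems for short range interactions is lacking. Its Section VI asks which one-block distributions can occur at a critical point. For ferromagnets the Lee–Yang theorem gives a strong restriction [5], which excludes all non Gaussian infinitely divisible laws.

Progress has come from particular systems. These include hierarchical models [6], nonlinear functions of Gaussian fields [7], and the Ising model in dimensions two and four [8, 9]. For recent work in dimension three see [10] and its references. There are also ±1 valued fields, built from random partitions, with fractional Gaussian limits [11].

The results closest to ours belong to ergodic theory. Thouvenot and Weiss [12] showed that any law on the line is a limit of normalized ergodic sums in any aperiodic system. Kosloff and Volný [13] obtained stable Lévy motions as limits of the whole partial sum process. We borrow from that literature the idea of adding coboundaries, each responsible for a band of scales. Those constructions do not give the Gibbs property, which constrains the conditional probabilities in every configuration, however atypical. Israel's theorem [14], that arbitrary ergodic measures are equilibrium states, concerns a larger space of interactions and does not give this property either.

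We shall realize every continuous fixed point with anomalous normalization in two ways. The first uses long range interactions and gives a unique Gibbs state. The second uses one fixed short range interaction. Section II contains the statements. In Section III we decompose a fixed point into periodic fields. Sections IV–VI prove the first theorem and Section VII the second.

## II. Self Similar Random Fields and Gibbs States

Fix $d\ge1$ and $1<\alpha<2$, and put $H=d\alpha/2$, so that $d/2<H<d$. For a real field $\xi$ on $\mathbf Z^d$ and a box $B$ write $\xi(B)=\sum_{x\in B}\xi_x$. The RG transformation is

$$(\mathcal R_{\alpha,n}\xi)_z=n^{-H}\xi(B^n_z),\qquad B^n_z=nz+[0,n)^d. \tag{2.1}$$

A stationary field $\xi$ is *self similar* if $\mathcal R_{\alpha,n}\xi$ has the law of $\xi$ for every $n$. A field $\sigma$ is *attracted* to $\xi$ if the finite dimensional distributions of $\mathcal R_{\alpha,n}\sigma$ converge to those of $\xi$ as $n\to\infty$ through all integers.

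We call $\xi$ *continuous* if thin boxes are negligible, that is, if

$$n^{-H}\xi(B_n)\to0\quad\text{in probability} \tag{2.2}$$

whenever the sides of $B_n$ are at most $n$ and the shortest is $o(n)$.

This condition is automatic for $d=1$. It holds for independent stable variables, and for the discretization of any stochastically continuous self similar field indexed by the boxes of $\mathbf R^d$. It also holds for every centered fixed point with finite variance and nonnegative correlations, because a cube contains many disjoint translates of a thin box.

We shall use the following consequence:

$$\{n^{-H}\xi(B):\ n\ge1,\ B\text{ has sides}\le n\}\quad\text{is tight.} \tag{2.3}$$

Indeed, for small $\eta$ and large $n$, such a box is a disjoint union of at most $(2/\eta)^d$ cubes of side $\lfloor\eta n\rfloor$ and at most $d$ boxes with a side below $\eta n$. Self similarity controls the cubes and (2.2) the rest.

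Let $\Omega=\{-1,1\}^{\mathbf Z^d}$, and let $\sigma^y$ be $\sigma$ with the spin at $y$ flipped. We say that a probability measure $\nu$ on $\Omega$ has *ratios* $c=(c_y)$ if

$$\int\varphi(\sigma^y)\,d\nu=\int\varphi\,c_y\,d\nu \tag{2.4}$$

for all $y$ and all continuous $\varphi$. The conditional probability of $\sigma_y$ given the other spins is then $1/(1+c_y)$.

Positive continuous ratios determine a positive continuous specification, whose Gibbs states are exactly the measures satisfying (2.4). This is the notion of Gibbs state used in rigorous RG theory [15]. By the theorems of Kozlov and Sullivan (see [16]), such a specification comes from an absolutely summable interaction. If it is translation invariant, it also comes from a translation invariant interaction with summable variations.

**Theorem 1.** *Let $d\ge1$, $1<\alpha<2$ and $\varepsilon>0$, and let $\xi$ be a continuous self similar field. There is a translation invariant, positive, continuous specification on $\Omega$ such that:*

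1. *all single spin conditional probabilities are within $\varepsilon$ of $1/2$;*
2. *there is exactly one Gibbs state;*
3. *in this state the spin field is attracted to $\xi$.*

For the second theorem let $d\ge3$, and let $\ell$ range over the $2d-1$ linear forms

$$x_1,\dots,x_d,\qquad x_1+x_2,\dots,x_1+x_d .$$

The lattice $\{\ell=0\}$ has a basis $E_\ell$ consisting of vectors of the form $e_j$ or $e_1-e_j$. Place at every site two Ising spins $\tau^\ell_x,\bar\tau^\ell_x$ for each $\ell$, and set

$$\mathcal H=-\sum_{\ell}\sum_x\sum_{v\in E_\ell}\big(\tau^\ell_x\tau^\ell_{x+v}+\bar\tau^\ell_x\bar\tau^\ell_{x+v}\big),\qquad \mathcal O_x=\prod_\ell\frac{\tau^\ell_x+\bar\tau^\ell_x}{2}. \tag{2.5}$$

**Theorem 2.** *Fix $d\ge3$ and a sufficiently large inverse temperature $\beta$. For every $\alpha\in(1,2)$ and every continuous self similar field $\xi$, the Hamiltonian (2.5) has a translation invariant ergodic Gibbs state in which $\mathcal O$ is attracted to $\xi$.*

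## III. Decomposition of a Fixed Point into Periodic Fields

For $F:\mathbf Z^d\to\mathbf R$ and $B=\prod[u_i,v_i)$, let $F[B]$ be the alternating sum of $F$ over the $2^d$ vertices of $\prod[u_i,v_i]$, with a plus sign at $v$. Put $\partial F(x)=F[x+[0,1)^d]$. Then $(\partial F)(B)=F[B]$.

We shall replace $\xi$ by a sum $\sum_k\partial F_k$, where $F_k$ imitates $\xi$ between the scales $2^{J_k}$ and $2^{J_{k+1}}$. The imitation fails near a junction of two bands. We therefore make the junctions random, so that a given scale is unlikely to be near one.

The level $k$ runs over the integers $k\ge k_0$, with $k_0$ large. Constants in $O(\cdot)$ are independent of $k$ and $k_0$. Choose a prime $N_k$ between $2^{(k+4)^2}$ and $2^{(k+4)^2+1}$. Let $\mathbb T_k=\{0,\dots,N_k-1\}^d$, with addition modulo $N_k$. A *$j$-cell* of $\mathbb T_k$ is its intersection with a cube $2^j(t+[0,1)^d)$, $t\in\mathbf Z^d$. Define

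$$J_k(y)=k^2+\big(\lfloor y_1/2^{(k+3)^2}\rfloor \bmod k\big),\qquad y\in\mathbb T_k .$$

For uniform $y$, each value of $J_k$ has probability at most $2/k$. Put

$$a_k=\lceil2^{\alpha k^2/2}\rceil,\qquad \rho_k=2^{k^2-k},\qquad M_k=k\,2^{H((k+1)^2+k)}=2^{Hk^2+O(k)} .$$

Take independent copies $\xi^{k,j,t}$ of $\xi$, which we call the *samples*. For $y\in\mathbb T_k$ and $y'\in\mathbb T_{k+1}$ let

$$i=J_k(y),\qquad j=J_{k+1}(y'),\qquad t=\lfloor y/2^j\rfloor,\qquad \bar y=2^i\lfloor y/2^i\rfloor ,$$

with integer parts taken coordinatewise. Consider the sum of $\xi^{k,j,t}$ over the box $[2^jt,\bar y)$. If its modulus exceeds $k2^{Hj}$, put $\Psi_k(y,y')=0$. Otherwise let $\Psi_k(y,y')$ be this sum rounded towards zero to a multiple of $a_k^{d-1}$. The rounding is needed only in Section VII.

Finally let the *phases* $\theta_k\in\mathbb T_k$ be independent and uniform, and put

$$F_k(x)=\Psi_k(x+\theta_k,\;x+\theta_{k+1}). \tag{3.1}$$

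Then $|F_k|\le M_k$. A cube of side $r$ placed uniformly in $\mathbb T_k$ fails to lie in a single $j$-cell with probability $O(r2^{-j})$, provided $2^j\le N_k$. Since $\Psi_k$ depends only on the $k^2$-cells of its arguments,

$$\mathbb P\big(F_k\text{ is not constant on }x+[0,r]^d\big)=O(r2^{-k^2}). \tag{3.2}$$

**Lemma 1.** *The samples can be fixed so that the following holds. Let $G_k$ be random functions, defined on the same space as the phases, with*

$$|G_k|\le M_k,\qquad \sup_{x\in[0,N_k/2]^d}\mathbb P\big(G_k(x)\ne F_k(x)\big)=O(2^{-k}). \tag{3.3}$$

*If $f=\sum_k\partial G_k$ converges at each site and is stationary, then $f$ is attracted to $\xi$.*

*Proof.* Fix $D$ and consider the blocks $B^n_z$ with $z\in\{0,\dots,D-1\}^d$. Their vertices lie in $Q=[0,Dn]^d$. Define $k$ by $2^{k^2}\le n<2^{(k+1)^2}$, and let $j_+=\lceil\log_2n+\sqrt k\rceil$. Call the phases *good* if:

- (a) $F_l$ is constant on $Q$ for all $l\ge k+2$;
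- (b) $\theta_l+Q$ lies in one $j_+$-cell for $k-1\le l\le k+2$;
- (c) $|J_l(\theta_l)-\log_2n|\ge\sqrt k$ for $l=k,k+1$.

By the preceding estimates the phases are good with probability $1-O(k^{-1/2})$. Assume that they are. By (b), each function $J_l(x+\theta_l)$ with $k-1\le l\le k+2$ has a constant value $J_l$ on $Q$. By (c), there is a unique $m\in\{k-1,k\}$ with

$$J_m\le\log_2n-\sqrt k,\qquad J_{m+1}\ge j_+ .$$

Only the level $m$ matters. For $l>m$ the function $F_l$ is constant on $Q$, so $F_l[B^n_z]=0$. If $m=k$, then on $Q$ we have $|F_{k-1}|\le k2^{HJ_k}\le k2^{-H\sqrt k}n^H$. For the lower levels,

$$\sum_{l\le k-2}M_l=O(k2^{-Hk}n^H). \tag{3.4}$$

Let us first keep good phases fixed and let the samples be random. On $Q$ the function $F_m$ uses a single sample $\xi'$. By (2.3), with probability tending to one, none of its values at the $(D+1)^d$ vertices is cut off. The rounding errors are at most $a_m^{d-1}=o(n^H)$. Hence

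$$F_m[B^n_z]=\xi'(\bar B_z)+o(n^H),$$

where $\bar B_z$ is obtained from $\theta_m+B^n_z$ by moving each face by at most $2^{J_m}=o(n)$. The two boxes differ by a signed sum of $2d$ thin boxes. By (2.2), stationarity and self similarity, the vector $X_n=(n^{-H}F_m[B^n_z])_z$ converges in law to $(\xi_z)_z$. This holds for any sequence of good phases, hence uniformly in them.

We now fix the samples. For a Lipschitz function $\varphi$ with $|\varphi|\le1$, let $A_n$ be the average of $\mathbf 1_{\rm good}\,\varphi(X_n)$ over the phases. We have shown that $\mathbb EA_n\to\mathbb E\varphi((\xi_z)_z)$.

Split $A_n$ according to the sample used. The terms are independent, and each is bounded by the probability that its sample is used. These probabilities have sum at most one, and each is at most $(2^{(m+2)^2}/N_m)^d\le2^{-k}$. Hoeffding's inequality gives

$$\mathbb P(|A_n-\mathbb EA_n|>1/k)\le2\exp(-2^k/2k^2).$$

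At most $2^{(k+1)^2}$ values of $n$ correspond to a given $k$, so this bound is summable in $n$. Apply the Borel–Cantelli lemma for every $D$ and a countable convergence determining family of functions $\varphi$. For almost every choice of the samples, $X_n$ then converges in law to $(\xi_z)_z$ with only the phases random. We fix such a choice.

Finally $f(B^n_z)=\sum_lG_l[B^n_z]$. The levels $l\le k-2$ are negligible by (3.4). By (3.3), with probability $1-O(2^{-k})$ we have $G_l=F_l$ at all the vertices for all $l\ge k-1$. ∎

## IV. Free Spins

To store the fields $F_k$ in a single Ising configuration we use markers, as in symbolic dynamics [17]. Let $e=e_1$. We say that $x$ is *free of type $k\ge0$*, and write $x\in Z_k(\sigma)$, if the spins from $x-e$ to $x+(k+4)e$ read

$$-\quad\sigma_x\quad-\quad\underbrace{+\ \cdots\ +}_{k+2}\quad- \tag{4.1}$$

The sets $Z_k$ are disjoint. Under the measure $\lambda$ of independent fair signs, $Z_k$ has density $\delta_k=2^{-k-5}$.

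No site of (4.1) other than $x$ is free. Those to the right of $x$ have a plus neighbour on the line, and $x-e$ has a minus two steps to its right. Therefore flipping free spins destroys no pattern (4.1). By flipping them back we see that it creates none either. *All the sets $Z_k$ are unchanged when free spins are flipped.* An arbitrary flip changes $\sigma_x\mathbf 1_{Z_k}(x)$ for at most $k+6$ sites $x$.

In the next lemma $U$ is an auxiliary variable in a compact metric space, and ratios are defined by (2.4) with $U$ held fixed. Let $\mathcal T$ be a set of types. Let $h_x(\sigma,U)$ be continuous functions with $|h_x|\le1/2$. We assume that $h_x$ vanishes unless $x$ has a type in $\mathcal T$, and that it is unchanged by flips at sites of such types. Put

$$q_\Lambda=\prod_{x\in\Lambda}(1+\sigma_xh_x).$$

We also assume that for each $y$ the quotient $q_\Lambda(\sigma^y,U)/q_\Lambda(\sigma,U)$ converges uniformly, as $\Lambda\uparrow\mathbf Z^d$, to a positive function $K_y$. By *resampling* we mean replacing the spins with types in $\mathcal T$ by independent signs with means $h_x$.

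**Lemma 2.** *Let $c_y$ be positive and continuous, with $c_y=1$ whenever $y$ has a type in $\mathcal T$. Resampling is a bijection from the measures $\nu$ with ratios $c$ to the measures $\nu'$ with ratios $cK$. Moreover $\nu'=\lim q_\Lambda\nu$ and $\nu=\lim q_\Lambda^{-1}\nu'$ weakly.*

*Proof.* Under $\nu$, the spins in $\Lambda$ with types in $\mathcal T$ are independent and fair, given their positions and all other variables. Thus $q_\Lambda\nu$ is the result of resampling inside $\Lambda$, and it converges to the resampled measure. Its ratios converge uniformly to $cK$, so (2.4) passes to the limit.

Conversely, let $\nu'$ have ratios $cK$. At a site with a type in $\mathcal T$ the ratio is $(1-\sigma_yh_y)/(1+\sigma_yh_y)$. The spins just considered are therefore conditionally independent with means $h_x$, and $q_\Lambda^{-1}\nu'$ is obtained by replacing them with fair signs. These measures converge to a measure $\nu$ with ratios $c$. The two replacements undo each other. ∎

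## V. A Gas of Hard Rods

The phases must now be generated by the spins themselves. They cannot be read from a few individual spins, since one flip would then displace $F_k$ in a huge region and the ratios would be unbounded. We spread each phase over a long, weak pattern instead. Put

$$R_k=2^{(k+5)^2},\qquad L_k=2^{-k}R_k^d,\qquad b_k=2^{-k}.$$

We need a function $\pi_k$ equal to $\pm1$ on the *rod* $\{te:0\le t<L_k\}$ and to zero elsewhere, such that

$$\pi_k(2te)=-\pi_k((2t+1)e),\qquad \sum_x\pi_k(x)\pi_k(x+v)\le L_k/10\quad(v\ne0). \tag{5.1}$$

Choose the values $\pi_k(2te)$ as independent fair signs, and let $C(r)$ be the autocorrelation sum of this sequence at lag $r$. By Hoeffding's inequality there is a choice with $|C(r)|\le L_k/20$ for all $r\ne0$. The sum in (5.1) equals $2C(r)$ for $v=2re$ and $-C(r)-C(r+1)$ for $v=(2r+1)e$. Since $C(0)\ge0$, (5.1) follows.

On each line parallel to $e$, let $U_k$ be a stationary renewal process whose gaps $g\ge L_k$ have probabilities $L_k^{-1}(1-L_k^{-1})^{g-L_k}$. Different lines and levels are independent. The points of $U_k$ will be called *origins*, and their density is $1/(2L_k-1)$. The law $P$ of $U=(U_k)$ is a Gibbs measure for hard rods, with the constant activity $\kappa_k=L_k^{-1}(1-L_k^{-1})^{-L_k}$ at level $k$.

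We recall that rods of length $L$ on a line, with bounded activities $\zeta_u$, have a unique Gibbs measure. Whatever happens outside an interval of $L$ sites, it contains no origin with probability at least $(1+L\sup\zeta)^{-1}$. Such an empty interval decouples its two sides. Independent samples from two Gibbs measures almost surely have common empty intervals on both sides of any finite set, so the two laws agree on that set. For infinitely many noninteracting lines and levels, uniqueness follows by conditioning on all but one of them.

Start from $\lambda\otimes P$ and resample the types $k\ge k_0$ with

$$h_x=\sum_{k\ge k_0}b_k\mathbf 1_{Z_k}(x)\,\Pi_k(x),\qquad \Pi_k(x)=\sum_{u\in U_k}\pi_k(x-u). \tag{5.2}$$

A flip changes the level $k$ part of $\log q_\Lambda$ by at most $4(k+6)b_k$, through finitely many sites. Hence Lemma 2 applies, and

$$|\log K_y|\le\sum_{k\ge k_0}4(k+6)2^{-k}. \tag{5.3}$$

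Let $\hat\mu$ be the resulting measure and $\mu'$ its marginal on $\Omega$. Summing over hidden variables can destroy the Gibbs property [15]. It does not do so here, because the hidden system is one dimensional.

**Lemma 3.** *The measure $\mu'$ has continuous ratios $c_y$, which obey the bound (5.3) and equal one when $y\in Z_0$. It is the only measure with these ratios.*

*Proof.* For each $\sigma$ let $P^\sigma$ be the unique rod measure with activities

$$\zeta_{k,u}(\sigma)=\kappa_k\prod_{x\in Z_k(\sigma)}\big(1+b_k\pi_k(x-u)\sigma_x\big).$$

By uniqueness and compactness, $P^\sigma$ is weakly continuous in $\sigma$. Since rods of one level are disjoint,

$$K_y(\sigma,U)=\prod_k\prod_{u\in U_k}\frac{\zeta_{k,u}(\sigma^y)}{\zeta_{k,u}(\sigma)}.$$

Multiplication by $K_y$ thus changes the activities from $\zeta(\sigma)$ to $\zeta(\sigma^y)$. By uniqueness again,

$$c_y(\sigma)\,P^{\sigma^y}=K_y(\sigma,\cdot)\,P^\sigma,\qquad c_y(\sigma):=\int K_y(\sigma,U)\,P^\sigma(dU). \tag{5.4}$$

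These functions $c_y$ have the stated properties.

Under $q_\Lambda(\lambda\otimes P)$, given $\sigma$, the rods contained in $\Lambda$ have activities $\zeta(\sigma)$. The corresponding conditional probabilities are local and pass to the limit. Hence $\hat\mu(d\sigma,dU)=\mu'(d\sigma)P^\sigma(dU)$. As $\hat\mu$ has ratios $K$, its marginal has ratios $c$.

Now let $\nu$ be any measure with ratios $c$. By (5.4), $\hat\nu=\nu(d\sigma)P^\sigma(dU)$ has ratios $K$. By Lemma 2 it is obtained by resampling $\lim q_\Lambda^{-1}\hat\nu$. This limit is invariant under all flips, so it has the form $\lambda\otimes P'$. Division by $q_\Lambda$ restores the activity $\kappa_k$ for every rod inside $\Lambda$. Thus $P'$ is a rod measure with constant activities, and $P'=P$. It follows that $\hat\nu=\hat\mu$. ∎

## VI. Reading the Phases from the Spins

We detect the origins by means of the local functions

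$$S_{k,u}(\sigma)=\frac1{b_k\delta_kL_k}\sum_{x\in Z_k}\pi_k(x-u)\sigma_x,$$

$$s_{k,u}=\min\Big\{1,\ 2\Big(S_{k,u}-\max\Big\{\tfrac3{10},\max_{0<|t|<L_k}S_{k,u+te}\Big\}\Big)_+\Big\}.$$

In every configuration, the sites of a line at which $s_{k,u}>0$ are at least $L_k$ apart.

Write $\nabla_y$ for the change produced by a flip at $y$. We have $|\nabla_yS_{k,u}|\le2(k+6)/(b_k\delta_kL_k)$. The flip affects $s_{k,u}$ only for $u$ on the line of $y$ within distance $3L_k$. At most seven of these values are nonzero before the flip, and at most seven after it. Therefore

$$\sum_u|\nabla_ys_{k,u}|\le2^{O(k)}/L_k . \tag{6.1}$$

Attach to $x$ the window $W_k(x)=x+2L_ke+[0,R_k)^d$, ordered lexicographically. For $u\in W_k(x)$ put

$$w_k(x,u)=s_{k,u}\prod_{v\in W_k(x),\,v<u}(1-s_{k,v}).$$

This is the probability that $u$ is the first success in independent trials with success probabilities $s_{k,v}$. Coupling the trials gives

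$$\sum_uw_k(x,u)\le1,\qquad \sum_u|\nabla_yw_k(x,u)|\le2\sum_{v\in W_k(x)}|\nabla_ys_{k,v}|. \tag{6.2}$$

Define

$$\tilde F_k(x)=\sum_{u,v}w_k(x,u)\,w_{k+1}(x,v)\,\Psi_k(x-u,x-v),\qquad G_k(x)=\rho_k^{-d}\sum_{x'\in x+[0,\rho_k)^d}\tilde F_k(x').$$

Both are bounded by $M_k$, and $\partial G_k(x)=\rho_k^{-d}\tilde F_k[x+[0,\rho_k)^d]$. Each site belongs to $R_k^d=2^kL_k$ windows of level $k$. By (6.1) and (6.2), $\sum_x|\nabla_y\tilde F_k(x)|\le2^{O(k)}M_k$. Consequently, in every configuration,

$$\sup_x|\partial G_k(x)|+\sum_x|\nabla_y\partial G_k(x)|\le2^{-(d-H)k^2+O(k)}. \tag{6.3}$$

Since $H<d$, this is summable in $k$. Put $f=\sum_k\partial G_k$.

**The Gibbs state.** Starting from $\mu'$, resample the spins of type 0 with means

$$h^0_x=32\cdot\mathbf 1_{Z_0}(x)f(x),$$

and call the result $\mu$. The function $f$ is unchanged by flips of type 0. Each $\partial G_k(x)$ is local, so (6.3) gives the remaining hypotheses of Lemma 2 when $k_0$ is large. It also shows that the new factor $K^0_y$ tends to one uniformly as $k_0\to\infty$.

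By Lemmas 2 and 3, $\mu$ is the only measure with the continuous ratios $c_yK^0_y$. The construction commutes with translations. Taking $k_0$ large proves assertions 1 and 2 of Theorem 1.

**The phases.** We verify (3.3). Given $U$, the mean of $S_{k,u}$ under $\hat\mu$ is

$$L_k^{-1}\sum_{v\in U_k}\sum_x\pi_k(x-u)\pi_k(x-v).$$

It equals one if $u\in U_k$. Otherwise at most two rods contribute, and it is at most $1/5$ by (5.1).

Given $U$, the summands of $S_{k,u}$ in one residue class modulo $k+6$ are independent. By Hoeffding's inequality, a deviation from the mean larger than $1/10$ has probability at most $2(k+6)\exp(-2^{-O(k)}L_k)$. A union bound over $2^{O(k^2)}$ sites shows that, with probability $1-O(2^{-k})$,

$$s_{k,u}=\mathbf 1_{U_k}(u)\quad\text{for all }u\in W_k(x),\ x\in[0,N_k]^d. \tag{6.4}$$

An interval of $r\le L_k$ sites contains an origin with probability $r/(2L_k-1)$. After $L_k$ empty sites, the next site is an origin with probability $1/L_k$. So an interval of any length $r$ is empty with probability at most $e^{-r/4L_k}$, and a window is empty with probability at most $\exp(-2^k/4)$.

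The union and the intersection of the windows in (6.4) differ by $O(N_kR_k^{d-1})$ sites. These contain an origin with probability $O(2^kN_k/R_k)=O(2^{-k})$. Let $u_k(x)$ be the first origin in $W_k(x)$, or $x$ if there is none. With probability $1-O(2^{-k})$, the windows in (6.4) are nonempty and $u_k(x)=u_k(0)$ throughout $[0,N_k]^d$.

By stationarity, $u_k(x)-x$ has the law of $u_k(0)$. Averaging over $x\in\mathbb T_k$, we find that the law of $u_k(0)$ modulo $N_k$ is within $O(2^{-k})$ of the uniform law in total variation. The $U_k$ are independent. On a larger probability space there are therefore independent uniform phases with

$$\mathbb P\big(\theta_k\not\equiv-u_k(0)\bmod N_k\big)=O(2^{-k}).$$

When all these events occur at levels $k$ and $k+1$, we have $\tilde F_k=F_k$ on $[0,N_k]^d$. Together with (3.2) for $r=\rho_k$, this proves (3.3). By Lemma 1, $f$ is attracted to $\xi$.

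**The block spins.** Since $H>d/2$, it remains to prove that for a cube $B$ of side $n$

$$\|\sigma(B)-f(B)\|_2=O(n^{d/2}). \tag{6.5}$$

Let $\sigma^\circ$ be the initial fair signs and $\sigma'$ the configuration after the first resampling. Then

$$\sigma_x-f(x)=\sigma^\circ_x+(\sigma'_x-\sigma^\circ_x-h_x)+(\sigma_x-\sigma'_x-h^0_x)+h_x+(32\cdot\mathbf 1_{Z_0}(x)-1)f(x).$$

The first term gives a sum of independent signs. The second and third are bounded, and are independent and centered given the variables left fixed by the respective resampling. These three terms satisfy the required bound.

For the fourth, write $\mathbf 1_{Z_k}=\delta_k+(\mathbf 1_{Z_k}-\delta_k)$ in (5.2). By (5.1), the sum of $\Pi_k$ over any interval of a line is bounded by 2. By stationarity it has mean zero. Different lines are independent, so $\|\Pi_k(B)\|_2^2\le4n^{d-1}$. The sum of $(\mathbf 1_{Z_k}-\delta_k)\Pi_k$ over $B$ has second moment at most $(2k+11)n^d$. Multiplying the norms by $b_k$ and summing over $k$ gives $O(n^{d/2})$.

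For the fifth we use the displacement $2L_ke$ of the windows. It ensures that $f(x)$ involves only those initial signs whose first coordinate exceeds $x_1+4$. The centered variable $32\cdot\mathbf 1_{Z_0}(x)-1$ involves only the initial signs from $x-e$ to $x+4e$. Suppose that $x_1\le x'_1$ and that these segments are disjoint for $x$ and $x'$. Then this variable is independent of $f(x)$, $f(x')$ and $\mathbf 1_{Z_0}(x')$ jointly, and the terms at $x$ and $x'$ are orthogonal. Each term is thus orthogonal to all but eleven terms.

This proves (6.5) and Theorem 1. ∎

## VII. Short Range Interactions

The Hamiltonian (2.5) describes independent Ising models on hyperplanes of dimension $d-1\ge2$. At large $\beta$ each has a plus and a minus phase, with magnetizations $\pm m_*\ne0$ and exponentially decaying truncated correlations [18, Ch. 5]. Ordered hyperplanes have been used before to carry nonperiodic sequences to positive temperature [19].

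Given functions $g_\ell:\mathbf Z\to\{-1,0,1\}$, put the two models on $\{\ell=t\}$ in the phases $(-,-)$, $(+,-)$ or $(+,+)$ according as $g_\ell(t)=-1$, $0$ or $1$. The product measure is a Gibbs state, and in it

$$\mathbb E\,\mathcal O_x=m_*^{2d-1}\prod_\ell g_\ell(\ell(x)),\qquad \operatorname{Var}\mathcal O(B)=O(|B|). \tag{7.1}$$

For the variance, expand $\mathcal O$ into monomials. By independence, the covariance of two monomials at $x$ and $x'$ is bounded by a sum of truncated two point functions of hyperplanes containing both sites. The bound is uniform in the $g_\ell$.

Our task is to write a field satisfying Lemma 1 as a product of functions of one variable.

**Splitting into products.** Fix $k$ and a coordinate $i$. Divide the integers $t$ into classes according to the pair

$$\Big(\big\lfloor((t+\theta_{k,i})\bmod N_k)/2^{k^2}\big\rfloor,\ \big\lfloor((t+\theta_{k+1,i})\bmod N_{k+1})/2^{k^2}\big\rfloor\Big).$$

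A *label* $\gamma$ consists of a level $k$ and one such pair for each coordinate. There are $2^{O(k)}$ labels of level $k$. Let $C_{\gamma,i}$ be the corresponding classes.

On $\prod_iC_{\gamma,i}$ the function $F_k$ takes a constant value, which depends only on $\gamma$ and is a multiple of $a_k^{d-1}$. Write it as a product of integers $\prod_ip_{\gamma,i}$, with $p_{\gamma,i}=a_k$ for $i\ge2$. Then

$$|p_{\gamma,i}|\le2^{\alpha k^2/2+O(k)}\quad\text{for all }i. \tag{7.2}$$

**Separating the labels.** By Kraft's inequality we can assign to the labels binary words, none a prefix of another, with lengths $|\gamma|=O(k)$ at level $k$. Let $\omega_\gamma$ be the integer whose *ternary* digits, starting from the least significant, form the word of $\gamma$. Take independent uniform 3-adic integers $\eta_1,\dots,\eta_d$, independent of the phases, and put

$$A_{\gamma,i}=\{t:\ t+\eta_i\equiv\omega_\gamma\bmod 3^{|\gamma|}\}.$$

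For fixed $i$ these sets are disjoint. For $\ell=x_1+x_i$, let $g_\ell(t)=1$ if

$$t+\eta_1+\eta_i\equiv2\omega_\gamma\bmod3^{|\gamma|}\quad\text{for some }\gamma, \tag{7.3}$$

and $g_\ell(t)=0$ otherwise. We claim that

$$g_\ell(x_1+x_i)=\mathbf 1_{\gamma=\gamma'}\qquad\text{for }x_1\in A_{\gamma,1},\ x_i\in A_{\gamma',i}. \tag{7.4}$$

The argument is the classical one for sets without three term progressions [20]. Ternary digits 0 and 1 add without carries. If $\gamma=\gamma'$, then (7.3) holds. Otherwise the sum has the digit 1 at the first place where the two words differ. A label satisfying (7.3) would have to end before that place, and its word would be a proper prefix of the word of $\gamma$. This is excluded.

**The factors.** Define

$$\Delta_{\gamma,i}(t)=\min_{t'\notin C_{\gamma,i}}\#\big(A_{\gamma,i}\cap[t\wedge t',\,t\vee t')\big),\qquad \Gamma_{\gamma,i}=\operatorname{sgn}(p_{\gamma,i})\min\{|p_{\gamma,i}|,\Delta_{\gamma,i}\}.$$

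The function $\Gamma_{\gamma,i}$ vanishes outside $C_{\gamma,i}$. Its increment from $t$ to $t+1$ lies in $\{-1,0,1\}$ and vanishes unless $t\in A_{\gamma,i}$.

Since $\alpha<2$, (7.2) gives $|p_{\gamma,i}|\le\lfloor\rho_k3^{-|\gamma|}\rfloor$ once $k_0$ is large. Hence $\Gamma_{\gamma,i}=p_{\gamma,i}$ at distance at least $\rho_k$ from the complement of $C_{\gamma,i}$. A given integer is closer than this to the complement of its class with probability $O(2^{-k})$. Therefore

$$G_k(x)=\sum_{\gamma\text{ of level }k}\ \prod_{i=1}^d\Gamma_{\gamma,i}(x_i)$$

satisfies (3.3).

For $\ell=x_i$ put $g_\ell(t)=\sum_\gamma\big(\Gamma_{\gamma,i}(t+1)-\Gamma_{\gamma,i}(t)\big)$. At most one term is nonzero, so $g_\ell$ takes values in $\{-1,0,1\}$. By (7.4), all products involving two different labels disappear, and

$$\prod_\ell g_\ell(\ell(x))=\sum_\gamma\prod_{i=1}^d\big(\Gamma_{\gamma,i}(x_i+1)-\Gamma_{\gamma,i}(x_i)\big)=\sum_k\partial G_k(x). \tag{7.5}$$

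**Proof of Theorem 2.** Carry out this construction for the fixed point $m_*^{-(2d-1)}\xi$, and average the product states over $(\theta,\eta)$. The average is a Gibbs state. It is translation invariant, because a lattice translation amounts to a translation of $(\theta,\eta)$. By (7.1), (7.5), Lemma 1 and $H>d/2$, the field $\mathcal O$ is attracted to $\xi$.

The $N_k$ are distinct primes larger than 3. By the Chinese remainder theorem, $\mathbf Z^d$ is dense in the compact group in which $(\theta,\eta)$ takes its values, so it acts ergodically there.

Given $(\theta,\eta)$, the covariances of distant translates of a local function tend to zero uniformly. Its spatial averages therefore differ from those of its conditional expectation by $o(1)$ in $L^2$. The latter averages converge to a constant. Hence the state is ergodic. ∎

## VIII. Concluding Remarks

For $1<\alpha<2$ and continuous limits, Theorem 1 answers the inverse problem completely. Bounded spins, translation invariance, the Gibbs property and uniqueness of the state impose no condition on the limit beyond self similarity. For example, the block spins may converge to independent stable variables of any index $2/\alpha\in(1,2)$, although these have infinite variance. They may also converge to a non ergodic field, such as a Gaussian fixed point multiplied by an independent random amplitude. The Lee–Yang restriction on one-block distributions thus has no analogue for general Gibbs states. The range of $\alpha$ cannot include 2, where the ergodic theorem forces a constant limit.

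The two theorems have complementary limitations. In Theorem 1 the interaction is many-body and of long range. We claim no power law for its decay, nor that it can be made translation invariant and absolutely summable at the same time; the distinction is explained in [16]. In Theorem 2 the interaction has range one, but the states are not mixing, and their anomalous fluctuations are carried by the choice of phases on the hyperplanes.

Theorem 2 shows that a limit theory for short range interactions needs a hypothesis stronger than ergodicity in order to exclude any continuous fixed point. We do not determine which fixed points survive when finite range and uniqueness of the Gibbs state are required together.

## References

1. G. Jona-Lasinio, *Renormalization group and probability theory*, Phys. Rep. **352** (2001) 439; arXiv:cond-mat/0009219.
2. G. Gallavotti and G. Jona-Lasinio, Commun. Math. Phys. **41** (1975) 301.
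3. Ya. G. Sinai, Theory Probab. Appl. **21** (1976) 64.
4. R. L. Dobrushin, Ann. Probab. **7** (1979) 1.
5. C. M. Newman, Commun. Math. Phys. **41** (1975) 1; M. Cassandro and G. Jona-Lasinio, Adv. Phys. **27** (1978) 913.
6. P. M. Bleher and Ya. G. Sinai, Commun. Math. Phys. **33** (1973) 23; **45** (1975) 247.
7. R. L. Dobrushin and P. Major, Z. Wahrsch. Verw. Gebiete **50** (1979) 27; M. S. Taqqu, ibid., 53.
8. F. Camia, C. Garban and C. M. Newman, Ann. Probab. **43** (2015) 528.
9. M. Aizenman and H. Duminil-Copin, Ann. of Math. **194** (2021) 163.
10. *Scaling relations for the three-dimensional Ising model*, arXiv:2612.27027.
11. A. Hammond and S. Sheffield, Probab. Theory Related Fields **157** (2013) 691; H. Biermé, O. Durieu and Y. Wang, arXiv:1504.04891; O. Durieu and Y. Wang, arXiv:1709.00934.
12. J.-P. Thouvenot and B. Weiss, Stoch. Dyn. **12** (2012) 1150012; see also J. Aaronson and B. Weiss, arXiv:1604.03218.
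13. Z. Kosloff and D. Volný, *Stable functional CLT for deterministic systems*, arXiv:2309.05753.
14. R. B. Israel, *Convexity in the Theory of Lattice Gases*, Princeton University Press, 1979.
15. A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. **72** (1993) 879.
16. S. Barbieri, R. Gómez, B. Marcus, T. Meyerovitch and S. Taati, *Gibbsian representations of continuous specifications: the theorems of Kozlov and Sullivan revisited*, arXiv:2001.03880.
17. G. A. Hedlund, Math. Systems Theory **3** (1969) 320.
18. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
19. A. C. D. van Enter, J. Miękisz and M. Zahradník, J. Stat. Phys. **90** (1998) 1441.
20. P. Erdős and P. Turán, J. London Math. Soc. **11** (1936) 261.
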